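\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\red}{\mathrm{red}}
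\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Representation germs and Malcev Lie algebras]{Singularities of
representation varieties, Malcev Lie algebras, and a converse to the
Goldman--Millson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singularities at the trivial representation of the varieties
$\Hom(\pi,\GL_n(\C))$ determine the complex Malcev Lie algebra of a finitely
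generated group $\pi$. It is enough to know the reduced germs, as abstract
analytic spaces, for infinitely many $n$. We also prove a converse to the
quadraticity theorem of Goldman and Millson: the group $\pi$ is $1$-formal if
and only if all its representation schemes are quadratic at the trivial
representation. A single representation scheme, of large rank $n$, determines
the Malcev Lie algebra up to a depth linear in $n$, and examples of nilpotent
groups show that this order of growth is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{Representation varieties and Malcev Lie algebras}
\label{subsec:background}

A basic way to study a finitely generated group $\pi$ is to deform its trivial
representation. For each complex linear algebraic group $G$, the deformations
are parametrized by $\Hom(\pi,G)_{(1)}$, the analytic germ at $1$ of the
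representation scheme. Goldman and Millson \cite{GM} discovered that this germ
is a quadratic cone when $\pi$ is the fundamental group of a compact K\"ahler
manifold. The only property of $\pi$ needed here is $1$-formality, that is, the
existence of a quadratic presentation for the Malcev Lie algebra $\fl(\pi)$;
see Kapovich--Millson \cite{KM} and Dimca--Papadima--Suciu \cite{DPS}. More
generally, by \cite[Theorem A]{DP}, the germ $\Hom(\pi,G)_{(1)}$ depends only on
$\fl(\pi)$ and on the Lie algebra of $G$.

In all these results, information flows from the Lie algebra to the
singularities. Two converse questions arise. Does quadraticity of the germs
force $\pi$ to be $1$-formal? More ambitiously, do the germs determine the
Malcev Lie algebra? As far as we know, both questions have remained open.
The closest result in the literature is due to Bandiera, Manetti, and Meazzini
\cite{BMM}, who proved that a polystable sheaf on a smooth projective surface
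has a formal Lie algebra of derived endomorphisms whenever its Kuranishi family
is quadratic.

The difficulty is that an abstract germ remembers little of its origin. If one
is given the germs as a functor of $G$, then the Lie algebra is recovered by
the Yoneda lemma. If one is given the conjugation action of $\GL_n$, then the
invariant theory of matrices applies, as in the work of Procesi \cite{P76,P87}.
An isomorphism of singularities, though, need not be equivariant, and there
need be no relation between the isomorphisms given for different values of $n$.
In this paper, we answer both questions in the affirmative, with no
equivariance or compatibility assumptions.

\subsection{Reconstruction from abstract germs}
\label{subsec:recon}

Write $\GL_n=\GL_n(\C)$, and let $\fl_{\C}(\pi)$ be the complex Malcev Lie algebra
of $\pi$. Our first result identifies exactly what the singularities know
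about the group.

\begin{theorem}
\label{thm:recon}
For finitely generated groups $\pi$ and $\pi'$, the following are equivalent.
\begin{enumerate}
\item \label{r1}
The complete Lie algebras $\fl_{\C}(\pi)$ and $\fl_{\C}(\pi')$ are isomorphic.
\item \label{r2}
For every complex linear algebraic group $G$, the germs $\Hom(\pi,G)_{(1)}$ and
$\Hom(\pi',G)_{(1)}$ are isomorphic.
\item \label{r3}
For infinitely many $n$, the reduced germs underlying $\Hom(\pi,\GL_n)_{(1)}$ and
$\Hom(\pi',\GL_n)_{(1)}$ are isomorphic.
\end{enumerate}
\end{theorem}

The new implication is \eqref{r3}$\Rightarrow$\eqref{r1}. It shows in particular
that the reduced germs, taken together, determine the non-reduced structure of
each one of them.

\subsection{Quadratic singularities and formality}
\label{subsec:introformal}

Following \cite{SW}, the group $\pi$ is called {\em filtered-formal}\/ if the
rational Lie algebra $\fl(\pi)$ is isomorphic to the degree completion of its
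associated graded Lie algebra, $\gr \fl(\pi)$. It is {\em $1$-formal}\/ if, in
addition, $\gr\fl(\pi)$ is defined by relations of degree $2$. We say that a germ
is {\em conical}\/ if it is isomorphic to the germ at $0$ of an affine scheme
defined by homogeneous polynomials, and {\em quadratic}\/ if these polynomials
may be chosen of degree $2$.

\begin{theorem}
\label{thm:formal}
Let $\pi$ be a finitely generated group.
\begin{enumerate}
\item \label{f1}
$\pi$ is $1$-formal if and only if the germ $\Hom(\pi,\GL_n)_{(1)}$ is quadratic
for infinitely many $n$.
\item \label{f2}
$\pi$ is filtered-formal if and only if the reduced germ underlying
$\Hom(\pi,\GL_n)_{(1)}$ is conical for infinitely many $n$.
\end{enumerate}
In either case, the condition then holds for all $n$.
\end{theorem}

Thus, the Goldman--Millson obstruction to $1$-formality is a complete obstruction.
Note that Theorem \ref{thm:formal} is not a formal consequence of Theorem
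\ref{thm:recon}, since the cones in question are not assumed to come from a
Lie algebra.

\subsection{The information carried by a single germ}
\label{subsec:single}

Both theorems have effective versions. Let $\{\Gamma_d\}_{d\ge 1}$ denote the
(closed) lower central series of a Lie algebra. Let $\fq(\pi)$ be the quadratic
closure of $\gr\fl(\pi)$, that is, the graded Lie algebra having the same
generators and the same relations of degree $2$, and no other relations.

\begin{theorem}
\label{thm:single}
Let $\pi$ and $\pi'$ be finitely generated groups.
\begin{enumerate}
\item \label{s1}
Let $d\ge 2$ and $n>\max\{9,\, 2d,\, 3b_1(\pi),\, 3b_1(\pi')\}$. If the germs
$\Hom(\pi,\GL_n)_{(1)}$ and $\Hom(\pi',\GL_n)_{(1)}$ are isomorphic, then
$\fl_{\C}(\pi)/\Gamma_d\cong \fl_{\C}(\pi')/\Gamma_d$.
\item \label{s2}
Let $n\ge 3$. If $\Hom(\pi,\GL_n)_{(1)}$ is quadratic, then
$\fl(\pi)/\Gamma_n\cong \fq(\pi)/\Gamma_n$.
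\end{enumerate}
\end{theorem}

For instance, a finitely generated nilpotent group of class $c$ is $1$-formal
precisely when its $\GL_{c+2}$-germ is quadratic (Corollary \ref{cor:nilp}).
The linear dependence on $n$ cannot be improved. In Proposition
\ref{prop:sharp}, we construct for each $n$ two nilpotent groups of class $4n-1$
which have the same germs for all $G\subseteq \GL_n$, although only one of them
is $1$-formal. In particular, no finite collection of groups $G$ is enough in
Theorem \ref{thm:recon} or in Theorem \ref{thm:formal}\eqref{f1}.

\subsection{A general framework}
\label{subsec:framework}

We deduce Theorem \ref{thm:recon} from a statement about quotients $R$ of
algebras of non-commutative power series. Such a {\em complete algebra}\/ has,
for each $n$, a formal scheme of $n$-dimensional representations near the
trivial one, whose coordinate ring we denote by $\OO_n(R)$. These rings cannot
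tell $R$ apart from its opposite algebra, nor a free product $R*S$ from
$R*S^{\op}$. The next result describes the ambiguity precisely.

\begin{theorem}
\label{thm:alg}
For complete algebras $R$ and $R'$, the following are equivalent.
\begin{enumerate}
\item \label{a1}
$R*R^{\op}\cong R'*R'^{\,\op}$.
\item \label{a2}
$\OO_n(R)\cong \OO_n(R')$, for all $n$.
\item \label{a3}
$\OO_n(R)_{\red}\cong \OO_n(R')_{\red}$, for infinitely many $n$.
\end{enumerate}
\end{theorem}

The heart of the proof is a rigidity property of conjugation actions,
Proposition \ref{prop:rigid}. An isomorphism between two germs puts two actions
of $\SL_n$ on the same singularity. These actions need not be conjugate.
Nevertheless, for $n$ large, they become conjugate to any finite order after
restriction to the subgroup of matrices $\diag(g,{}^t\!g^{-1},1)$, with
$g\in \GL_k$. The fixed locus of the center of this subgroup is, up to a
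factor with trivial action, the representation germ of $R*R^{\op}$. Matrix
concomitants, taken modulo traces, then recover a truncation of this algebra
(Proposition \ref{prop:recover}).

When $R$ is a completed group algebra, $R^{\op}$ is isomorphic to $R$. We extract
$R$ from $R*R$ by the counting argument of Lov\'asz \cite{Lo}, after reduction to
finite fields. Finally, we pass from $R$ to the Malcev Lie algebra by adapting
the method of Campos, Petersen, Robert-Nicoud, and Wierstra \cite{CPRW} to
truncated enveloping algebras.

\subsection{Conventions}
\label{subsec:conv}

The ground field is $\C$, except that $\fl(\pi)$ and $\fq(\pi)$ are defined
over $\Q$. Germs carry their possibly non-reduced structure, unless the contrary
is stated. A {\em local ring}\/ is a commutative, complete, Noetherian local
$\C$-algebra with residue field $\C$; its maximal ideal is denoted by $\m$.
An action of an algebraic group on a local ring $P$ is assumed to be rational
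on each quotient $P/\m^d$. We write $M_n$ for the algebra of $n\times n$ complex
matrices, on which $\GL_n$ acts by conjugation.

\section{Complete algebras and their representation germs}
\label{sect:complete}

In this section, we translate our problem into the language of complete
algebras, and we establish two general lemmas on isomorphisms.

\subsection{Complete algebras}
\label{subsec:calg}

Let $T=\C\langle\!\langle x_1,\dots,x_m\rangle\!\rangle$ be the algebra of power
series in $m$ non-commuting variables, and let $I$ be its augmentation ideal.
A {\em complete algebra}\/ on $m$ generators is a quotient $R=T/J$, where
$J\subseteq I^2$ is a closed, two-sided ideal. The augmentation ideal of $R$
will also be denoted by $I$. The free product $R*S$ is the complete algebra
obtained by juxtaposing the generators and the relations of $R$ and $S$.

Let $X=(X_1,\dots,X_m)$ be a tuple of generic $n\times n$ matrices, and let
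$\C[[X]]$ be the ring of power series in their entries. Set
\begin{equation}
\label{eq:on}
\OO_n(R)=\C[[X]]\big/ \big(\text{entries of $r(X)$, for $r\in J$}\big).
\end{equation}
For a local ring $A$, the local homomorphisms $\OO_n(R)\to A$ correspond to
the continuous representations $R\to A\otimes M_n$ that send $I$ into
$\m\otimes M_n$. The group $\GL_n$ acts on $\OO_n(R)$, and the module $\m/\m^2$
is isomorphic to $M_n^{\oplus m}$. The following properties are immediate from
the definition.
\begin{enumerate}
\item[(O1)] The ring $\OO_n(R)/\m^d$ depends only on $R/I^d$.
\item[(O2)] There is an equivariant isomorphism
$\OO_n(R*S)\cong \OO_n(R)\hot \OO_n(S)$.
\item[(O3)] Transposition gives an isomorphism $\OO_n(R^{\op})\cong \OO_n(R)$,
under which the action of $g$ corresponds to that of ${}^t\!g^{-1}$.
\end{enumerate}

\subsection{Completed group algebras}
\label{subsec:groups}

Let $\pi$ be a finitely generated group, and let $R(\pi)$ be the completion of
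$\C\pi$ with respect to the powers of the augmentation ideal. By Quillen
\cite[Appendix A]{Q}, this is the completed enveloping algebra of
$\fl_{\C}(\pi)$. Hence, $R(\pi)$ is a complete algebra on $b_1(\pi)$ generators,
and its ideal of relations is topologically generated by the relations in a
minimal presentation of $\fl_{\C}(\pi)$. Inversion in $\pi$ induces an
isomorphism $R(\pi)\cong R(\pi)^{\op}$.

Let $G$ be a linear algebraic group, with Lie algebra $\g$. On Artinian local
rings, the completed local ring of $\Hom(\pi,G)_{(1)}$ represents the functor
\begin{equation}
\label{eq:functor}
A\longmapsto \Hom\big(\pi,\exp(\m_A\otimes\g)\big)=
\Hom_{\mathrm{cont}}\big(\fl_{\C}(\pi),\m_A\otimes \g\big);
\end{equation}
see \cite{GM, DP}. For $G=\GL_n$, this ring is $\OO_n(R(\pi))$. Since analytic
local rings are excellent, the completed local ring of the reduced germ is
$\OO_n(R(\pi))_{\red}$. Finally, by Artin approximation \cite{Ar}, two analytic
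germs are isomorphic if and only if their completed local rings are isomorphic.
We may therefore work with formal germs throughout.

\subsection{Limits and square roots}
\label{subsec:roots}

The first lemma is standard.

\begin{lemma}
\label{lem:limit}
Let $R$ and $R'$ be complete algebras such that $R/I^d\cong R'/I^d$ for all $d$.
Then $R\cong R'$. The analogous statement holds for local rings, filtered by
the powers of $\m$, and for Malcev Lie algebras of finitely generated groups,
filtered by the lower central series.
\end{lemma}

\begin{proof}
The set $Y_d$ of isomorphisms $R/I^d\to R'/I^d$ is a torsor under the linear
algebraic group $H_d=\Aut(R/I^d)$. For fixed $d$, the images of $H_j$ in $H_d$,
for $j\ge d$, form a descending chain of closed subgroups, and this chain
stabilizes. The image of $Y_j$ in $Y_d$ is a single orbit of the image of $H_j$,
so these images stabilize as well. Thus, $\{Y_d\}$ is a Mittag-Leffler system of
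non-empty sets, and its limit is non-empty. The other two cases are identical.
\end{proof}

The second lemma is an instance of the method of Lov\'asz \cite{Lo}.

\begin{lemma}
\label{lem:root}
Fix $d\ge 2$.
\begin{enumerate}
\item \label{q1}
If $R$ and $R'$ are complete algebras and $(R*R)/I^d\cong (R'*R')/I^d$, then
$R/I^d\cong R'/I^d$.
\item \label{q2}
If $P$ and $P'$ are local rings and $(P\hot P)/\m^d\cong (P'\hot P')/\m^d$, then
$P/\m^d\cong P'/\m^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the category of non-unital associative algebras in which all
products of $d$ elements vanish; in part \eqref{q2}, we also require
commutativity. Let $N$ and $N'$ be the augmentation ideals of the two
truncations to be compared. In both parts, the hypothesis says that the
coproducts $N\sqcup N$ and $N'\sqcup N'$ are isomorphic.

This category makes sense over any commutative base ring. Coproducts commute
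with base change, and the coproduct of two algebras which are finitely generated
as modules is again finitely generated as a module. Hence, there is a finitely
generated subring $\Lambda\subset \C$ over which $N$ and $N'$ have forms
$N_\Lambda$ and $N'_\Lambda$, free as $\Lambda$-modules, such that
$N_\Lambda\sqcup N_\Lambda\cong N'_\Lambda\sqcup N'_\Lambda$.

Let $F$ be the residue field at a maximal ideal of $\Lambda$; this is a finite
field. For every finite $F$-algebra $B$ in our category, we have
\[
|\Hom(N_F,B)|^2=|\Hom(N_F\sqcup N_F,B)|=|\Hom(N'_F,B)|^2 .
\]
Therefore, $N_F$ and $N'_F$ admit the same number of homomorphisms to $B$.
Sorting homomorphisms by their image, and inducting on $|B|$, we find that they
admit the same number of surjections onto $B$. Taking $B=N_F$ and $B=N'_F$, we
conclude that $N_F\cong N'_F$.

The scheme of isomorphisms from $N_\Lambda$ to $N'_\Lambda$ is of finite type
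over $\Lambda$. Its image in $\operatorname{Spec}\Lambda$ is constructible and
contains all closed points, so it contains the generic point. By the
Nullstellensatz, $N\cong N'$.
\end{proof}

\section{Matrix concomitants}
\label{sect:conc}

We now explain how to recover a truncation of $R$ from one of its representation
germs, when the conjugation action is known. The idea of using equivariant maps
to matrices for this purpose goes back to Procesi \cite{P76, P87}.

\subsection{Concomitants modulo traces}
\label{subsec:traces}

In this section, $G=\GL_k$.

\begin{definition}
\label{def:nd}
Let $P$ be a local ring with a $G$-action. The algebra of {\em concomitants}\/ of
$P$ is $\CC(P)=(P\otimes M_k)^G$. For $d\ge 2$, put $\ov{P}=P/\m^d$, with maximal
ideal $\ov\m$, and define
\[
\NN_d(P)=\CC(\ov P)\big/\,\ov\m^{\,G}\cdot \CC(\ov P).
\]
\end{definition}

The algebra $\NN_d(P)$ depends only on $\ov P$, and it is functorial with respect
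to equivariant homomorphisms. A $G$-invariant derivation $D$ of $\ov P$ which
preserves $\ov\m$ induces a derivation of $\NN_d(P)$, by way of $D\otimes \id$.

A {\em trace monomial}\/ is an expression $\tr(w_1)\cdots \tr(w_s)\, w_0$, where
$s\ge 0$, the $w_i$ are words in the generic matrices, and $w_1,\dots,w_s$ are
non-empty. The words $w_1,\dots ,w_s$ are taken up to order and up to cyclic
rotation. We need two facts, due to Procesi \cite{P76} and Razmyslov \cite{Ra}.
\begin{enumerate}
\item[(T1)] The equivariant polynomial maps $M_k^{\oplus m}\to M_k$ are spanned by
the trace monomials. The invariant polynomials are spanned by those with $w_0$ empty.
\item[(T2)] The trace monomials of degree less than $k$ are linearly independent.
\end{enumerate}

\subsection{Recovering the algebra}
\label{subsec:recover}

The generic matrices $X_i$ are concomitants. Thus, for any equivariant quotient
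$P$ of $\OO_k(R)$, the assignment $x_i\mapsto X_i$ defines a homomorphism
$u\colon R/I^d\to \NN_d(P)$.

\begin{prop}
\label{prop:recover}
Let $P=\OO_k(R)/\fa$, where $\fa$ is a $G$-stable ideal consisting of nilpotent
elements. Then $u\colon R/I^d\to \NN_d(P)$ is an isomorphism, provided one of
the following conditions holds:
\begin{enumerate}
\item \label{c1} $k\ge \dim R/I^d$;
\item \label{c2} $\fa=0$ and $k\ge d$.
\end{enumerate}
Moreover, the image of $(\ov\m^{\,2}\otimes M_k)^G$ in $\NN_d(P)$ lies in $u(I^2)$.
\end{prop}

\begin{proof}
Write $R=T/J$ and $P=Q/\fb$, where $Q=\C[[X]]$. Let $\ov\fb$ be the image of $\fb$
in $\ov Q=Q/\m^d$. Since $G$ is reductive, taking invariants is exact. Hence,
the map $\CC(\ov Q)\to \NN_d(P)$ is onto, with kernel
\begin{equation}
\label{eq:kernel}
\ov\m^{\,G}\cdot\CC(\ov Q)+(\ov\fb\otimes M_k)^G .
\end{equation}
By (T1), the first summand is spanned by the trace monomials having at least one
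trace factor. It follows that $u$ is surjective. The last assertion follows in
the same way, by lifting to a sum of trace monomials of degree at least $2$.

It remains to prove injectivity. Let $f\in T$ be a polynomial whose class lies
in $\ker(u)$. We must show that $f\in J+I^d$.

Assume \eqref{c1}. The projection of $Q\otimes M_k$ onto its invariants, defined
degree by degree, preserves the closed, $G$-stable subspace $\fb\otimes M_k$.
So, by \eqref{eq:kernel}, we may write
\begin{equation}
\label{eq:three}
f(X)=a+b+c
\end{equation}
in $\CC(Q)$, where $a$ is a linear combination of trace monomials with $s\ge 1$,
$b$ belongs to $\fb\otimes M_k$, and $c$ is a series of trace monomials of degree
at least $d$.

Adding trivial summands to the regular representation of $R/I^d$, we obtain a
representation $\rho\colon R\to M_k$ with kernel $I^d$. In a suitable basis,
$\rho(I)$ consists of strictly upper triangular matrices. Let $\rho_t$ be the
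conjugate of $\rho$ by $\diag(t^k,\dots,t^2,t)$. Then $\rho_t$ is a representation
over $\C[[t]]$ which is trivial modulo $t$. As $\C[[t]]$ is reduced, the
corresponding homomorphism $Q\to \C[[t]]$ kills $\fb$, and so the term $b$
vanishes at $\rho_t$. The traces of all non-empty words vanish at $\rho_t$, and
so do all words of length at least $d$. Hence, $a$ and $c$ also vanish there.
From \eqref{eq:three} we get $\rho_t(f)=0$, that is, $f\in J+I^d$.

Now assume \eqref{c2}. By (T2), there is a linear map
$\lambda\colon \CC(\ov Q)\to T/I^d$ which sends each word to itself, and kills the
trace monomials with $s\ge 1$. Choose $r_1,\dots,r_p\in J$ whose entries
generate $\fb$. Every element of $\ov\fb\otimes M_k$ is obtained by substituting
$Y_j=r_j(X)$ in a matrix-valued polynomial $F(X,Y_1,\dots,Y_p)$ which is linear
in $Y$. The substitution map is equivariant, so the invariant elements are
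obtained from equivariant polynomials $F$. By (T1), such an $F$ is a linear
combination of terms
\[
\tau\cdot w\,Y_j\,w' \quad\text{and}\quad \tau\cdot \tr(w\,Y_j)\,w',
\]
where $w$ and $w'$ are words in $X$, and $\tau$ is a (possibly empty) product of
traces of non-empty words in $X$. After the substitution, $\lambda$ maps the terms
of the first kind into the image of $J$. It kills those of the second kind,
because $r_j$ has no constant term. Therefore, $\lambda$ maps the subspace
\eqref{eq:kernel} into $(J+I^d)/I^d$. Since $\lambda(f(X))$ is the class of $f$,
we are done.
\end{proof}

\begin{remark}
\label{rem:factor}
A factor with trivial action does no harm. Suppose $P=(\OO_k(R)\hot B)/\fa$,
where $G$ acts trivially on the local ring $B$, and $\fa$ is a $G$-stable ideal of
nilpotent elements. The image of $\m_B$ in $\ov P$ lies in $\ov\m^{\,G}$, and
$(\m_B\ov P\otimes M_k)^G=\m_B\cdot \CC(\ov P)$, by reductivity. Hence,
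$\NN_d(P)=\NN_d(P/\m_BP)$. The ring $P/\m_B P$ is a quotient of $\OO_k(R)$ by an
ideal of nilpotent elements, which is zero if $\fa=0$. Thus,
$\NN_d(P)\cong R/I^d$, under either of the conditions from Proposition
\ref{prop:recover}.
\end{remark}

\section{Rigidity of conjugation actions}
\label{sect:rigid}

Our next goal is to make an abstract isomorphism of germs equivariant with
respect to a large subgroup. This will lead to the proof of Theorem \ref{thm:alg}.

\subsection{Two homomorphisms into a reductive group}
\label{subsec:two}

For $k\ge 1$ and $n>2k$, consider the embedding
\begin{equation}
\label{eq:iota}
\iota\colon \GL_k\longrightarrow \SL_n,\qquad
\iota(g)=\diag\big(g,\,{}^t\!g^{-1},\,1_{n-2k}\big).
\end{equation}
Let $U=\C^n$ be the standard $\SL_n$-module. After restriction along $\iota$, the
modules $U$ and $U^*$ become isomorphic, and both $U$ and $\fsl_n$ acquire
non-zero invariant vectors.

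We will use the following well-known estimate. Let $\fs$ be a simple Lie algebra
of rank at least $9$. Then $\fs$ is $\fsl(E)$, $\mathfrak{so}(E)$, or
$\mathfrak{sp}(E)$, for some vector space $E$, and
\begin{equation}
\label{eq:small}
\dim V\ge \tfrac13 (\dim E)^2
\end{equation}
for every irreducible $\fs$-module $V$ other than $\C$, $E$, and $E^*$. Indeed, by
Weyl's formula, $\dim V$ increases with each coordinate of the highest weight.
So it is enough to inspect the remaining fundamental modules, and the modules
whose highest weight is the sum of two highest weights of $E$ or $E^*$.
All of these have dimension at least $\binom{\dim E}{2}-1$.

\begin{lemma}
\label{lem:conj}
Let $m\ge 1$ and $n>\max\{9,3m,2k\}$. Let $H\subseteq \GL(W)$ be a reductive
group, and let $\varphi_1,\varphi_2\colon \SL_n\to H$ be two homomorphisms of
algebraic groups, each of which makes $W$ isomorphic to a submodule of
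$M_n^{\oplus m}$. Then $\varphi_1\circ\iota$ and $\varphi_2\circ\iota$ are
conjugate in $H$.
\end{lemma}

\begin{proof}
Let $\h'$ be the derived subalgebra of the Lie algebra of $H$. It is semisimple,
and it contains the images of both differentials $d\varphi_i$. Fix a simple
factor $\fs$ of $\h'$, and let $\psi_i\colon \fsl_n\to \fs$ be the corresponding
component of $d\varphi_i$. Since $\GL_k$ is connected, it is enough to show that
$\psi_1\circ d\iota$ and $\psi_2\circ d\iota$ differ by an inner automorphism
of $\fs$.

There is nothing to prove if $\psi_1=\psi_2=0$. So suppose, say, that
$\psi_1\neq 0$. Then $\fs$ contains a copy of $\fsl_n$. If $\psi_2$ were zero,
then $\fs$ would commute with $d\varphi_2(\fsl_n)$, and so it would embed in
$\gl_m\oplus\gl_m$. This is impossible, as $n>3m$. Hence, both $\psi_i$ are
non-zero.

The rank of $\fs$ is at least $n-1\ge 9$. Let $E$ be as above, and set $N=\dim E$.
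Each $\psi_i$ integrates to a non-trivial representation
$\Psi_i\colon \SL_n\to \GL(E)$. We claim that $N$ determines this representation,
up to duality.

First suppose that $N<n^2/3$. By \eqref{eq:small}, applied to $\fsl_n$, every
irreducible summand of $\Psi_i$ is one of $\C$, $U$, or $U^*$. Conjugation by
$\varphi_i(g)$ and conjugation by $\Psi_i(g)$ define the same action of $\SL_n$
on $\fs$, since the two actions have the same differential. The center of
$\SL_n$ acts trivially on $W$, and hence on $\fs$. By Schur's lemma, it acts on
$E$ by scalars. But $\C$, $U$, and $U^*$ have distinct central characters.
Therefore, $\Psi_i$ is isomorphic to either $U^{\oplus N/n}$ or its dual.

Now suppose that $N\ge n^2/3$. Choose an irreducible $\h'$-submodule of $W$ on
which $\fs$ acts non-trivially. Write it as $W_0\otimes W_1$, where $W_0$ is an
irreducible $\fs$-module, and $W_1$ is a module over the sum of the other simple
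factors. Our assumptions imply that $n^2>27m$, and so
\[
\dim W\le mn^2<n^4/27\le N^2/3 .
\]
By \eqref{eq:small}, the module $W_0$ is $E$ or $E^*$. It follows that
$\dim W_1\le mn^2/N\le 3m<n$, and so $\fsl_n$ can only act trivially on $W_1$.
Thus, $\Psi_i$ or its dual embeds in $M_n^{\oplus m}$. In other words,
$\Psi_i\cong \fsl_n^{\oplus a}\oplus \C^{\oplus b}$, with $b\le m<n^2-1$. The
integers $a$ and $b$ are the quotient and the remainder in the division of $N$
by $n^2-1$. This proves the claim.

In both cases, the representations $\Psi_1\circ\iota$ and $\Psi_2\circ\iota$ are
isomorphic, and they have non-zero invariant vectors. Let $\gamma\in \GL(E)$
conjugate the first one to the second. If $\fs=\fsl(E)$, then $\gamma$ induces an
inner automorphism, and we are done.

Otherwise, both representations preserve the bilinear form defining $\fs$.
Let $\gamma^*$ be the adjoint of $\gamma$ for this form. The operator
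$\gamma^*\gamma$ is self-adjoint and commutes with $\Psi_1\circ \iota$. It has a
square root $\sigma$ which is a polynomial in $\gamma^*\gamma$. Replacing $\gamma$
by $\gamma\sigma^{-1}$, we may assume that $\gamma$ is an isometry. This settles
the symplectic case. In the orthogonal case, complete reducibility shows that
the form is non-degenerate on the subspace of invariants of $\Psi_1\circ\iota$.
Hence, there is a non-isotropic invariant vector. Composing $\gamma$, if
necessary, with the reflection in this vector, we arrange that $\det\gamma=1$.
This completes the proof.
\end{proof}

\subsection{Two actions on a singularity}
\label{subsec:actions}

We pass from linear to non-linear actions by means of a maximal reductive
group of automorphisms. For the use of such groups in singularity theory,
see Hauser and M\"uller \cite{HM}. As we work with a finite jet, all we need
is the theorem of Mostow \cite{Mo}: in characteristic zero, every linear
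algebraic group has a reductive subgroup which contains a conjugate of each
of its reductive subgroups.

\begin{prop}
\label{prop:rigid}
Let $m\ge 1$ and $n>\max\{9,3m,2k\}$. Let $A$ and $A'$ be Artinian local rings with
$\SL_n$-actions, and assume that, for both of them, $\m/\m^2$ is isomorphic to
a submodule of $M_n^{\oplus m}$. If $A$ and $A'$ are isomorphic as $\C$-algebras,
then there is an isomorphism between them which is equivariant with respect
to $\iota(\GL_k)$.
\end{prop}

\begin{proof}
Transporting the action from $A'$ to $A$, we obtain two homomorphisms from
$\SL_n$ to the linear algebraic group $\Aut(A)$. After conjugating them, we may
assume that both land in the same reductive subgroup, $H$. The kernel of the
action of $\Aut(A)$ on $W=\m/\m^2$ is a normal unipotent subgroup, and so it meets
$H$ trivially. Thus, $H$ embeds in $\GL(W)$, and Lemma \ref{lem:conj} applies.
\end{proof}

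\subsection{Reconstruction of complete algebras}
\label{subsec:recalg}

We may now prove a finite version of Theorem \ref{thm:alg}.

\begin{theorem}
\label{thm:finite}
Let $R$ and $R'$ be complete algebras on at most $m$ generators, where $m\ge 1$.
Let $d\ge 2$ and $n>\max\{9,3m\}$. Suppose that one of the following holds:
\begin{enumerate}
\item \label{t1}
$n>2(2m)^d$ and $\OO_n(R)_{\red}\cong \OO_n(R')_{\red}$;
\item \label{t2}
$n>2d$ and $\OO_n(R)\cong \OO_n(R')$.
\end{enumerate}
Then $(R*R^{\op})/I^d\cong (R'*R'^{\,\op})/I^d$.
\end{theorem}

\begin{proof}
In case \eqref{t1}, let $P=\OO_n(R)_{\red}$ and $k=(2m)^d$; note that
$k\ge \dim (R*R^{\op})/I^d$. In case \eqref{t2}, let $P=\OO_n(R)$ and $k=d$.
Define $P'$ similarly. The group $\SL_n$ acts on $P$ and on $P'$. Their cotangent
spaces are quotients, and hence direct summands, of $M_n^{\oplus m}$.
By Proposition \ref{prop:rigid}, there is an isomorphism $P/\m^d\cong P'/\m^d$
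which is equivariant for the actions of $\GL_k$ defined by $\iota$.

Let $P_0$ be the quotient of $P$ by the ideal generated by all elements
$z\cdot f-f$, with $f\in P$ and $z$ in the center of $\GL_k$, and define $P'_0$
likewise. This construction commutes with passing to equivariant quotients.
Hence, we get a $\GL_k$-equivariant isomorphism $P_0/\m^d\cong P'_0/\m^d$,
and so
\begin{equation}
\label{eq:ndiso}
\NN_d(P_0)\cong \NN_d(P'_0).
\end{equation}

The center of $\GL_k$ acts on the three blocks in \eqref{eq:iota} with the
distinct weights $1$, $-1$, and $0$. Therefore, $P_0$ is obtained from $P$ by
killing the entries of the generic matrices which lie outside the diagonal
blocks. Applied to $\OO_n(R)$, this operation yields
$\OO_k(R)\hot\OO_k(R)\hot \OO_{n-2k}(R)$, where $g\in\GL_k$ acts on the three
factors through $g$, through ${}^t\!g^{-1}$, and trivially. In view of (O2) and
(O3), we obtain an equivariant isomorphism
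\[
P_0\cong \big(\OO_k(R*R^{\op})\hot \OO_{n-2k}(R)\big)\big/\fa ,
\]
where $\fa$ consists of nilpotent elements, and $\fa=0$ in case \eqref{t2}.
By Proposition \ref{prop:recover} and Remark \ref{rem:factor}, we have
$\NN_d(P_0)\cong (R*R^{\op})/I^d$. The same holds for $R'$, and the claim follows
from \eqref{eq:ndiso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Assume \eqref{a1}. By (O2) and (O3), the rings $\OO_n(R)\hot\OO_n(R)$ and
$\OO_n(R')\hot\OO_n(R')$ are isomorphic. Lemmas \ref{lem:root}\eqref{q2} and
\ref{lem:limit} now give \eqref{a2}. Clearly, \eqref{a2} implies \eqref{a3}.
Finally, if \eqref{a3} holds, then Theorem \ref{thm:finite}\eqref{t1} applies for
every $d$, and \eqref{a1} follows from Lemma \ref{lem:limit}.
\end{proof}

\section{From enveloping algebras to Lie algebras}
\label{sect:lie}

It is shown in \cite{CPRW} that a nilpotent Lie algebra in characteristic zero
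is determined by its enveloping algebra. We need a version of this result for
truncated enveloping algebras. The proof below transposes their retraction
argument from deformation complexes to presentations.

\subsection{The canonical projection}
\label{subsec:euler}

For any Lie algebra $\g$, symmetrization identifies $U(\g)$ with
$\bigoplus_{j\ge 0} \operatorname{Sym}^j(\g)$. Let $e\colon U(\g)\to \g\subset U(\g)$
be the projection onto the summand $j=1$. This map is natural in $\g$, and it
commutes with the adjoint action of $\g$. When $\g$ is the free Lie algebra
$\LL$ on $x_1,\dots,x_m$, it also preserves degrees.

Fix $d\ge 2$, and set $\ov T=T/I^d$ and $\ov\LL=\LL/\Gamma_d\subset \ov T$. The map
$e$ induces a projection of $\ov T$ onto $\ov\LL$, which preserves the powers of
$I$ and commutes with $\ad(\ov\LL)$. Let $\fr$ be a Lie ideal of $\ov\LL$, and let
$J$ be the two-sided ideal of $\ov T$ that it generates. Naturality of $e$,
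applied to the surjection $\LL\to\ov\LL/\fr$, shows that
\begin{equation}
\label{eq:ej}
e(J)=\fr .
\end{equation}
By \S\ref{subsec:groups}, for a finitely generated group $\pi$ with $b_1(\pi)=m$,
each presentation $\fl_{\C}(\pi)/\Gamma_d\cong\ov\LL/\fr$ gives rise to a
presentation $R(\pi)/I^d\cong \ov T/J$. Here $\fr\subseteq \Gamma_2$, necessarily.

\begin{prop}
\label{prop:lie}
Let $\fr,\fr'\subseteq \Gamma_2$ be Lie ideals of $\ov\LL$, generating the ideals
$J$ and $J'$ of $\ov T$. If the algebras $\ov T/J$ and $\ov T/J'$ are isomorphic,
then so are the Lie algebras $\ov\LL/\fr$ and $\ov\LL/\fr'$.
\end{prop}

\begin{proof}
Lift the given isomorphism to an endomorphism $g$ of $\ov T$. Since $J$ and $J'$
lie in $I^2$, the map $g$ is invertible on $I/I^2$. So $g$ is an automorphism, and
$g(J)=J'$.

We first write $g=h\circ \exp(q)$, where $h$ is induced by an automorphism of
$\ov\LL$, and $q$ is a derivation of $\ov T$ with $q(x_i)\in I^2\cap\ker(e)$ for
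all $i$. Start with $h$ equal to the linear part of $g$, and $q=0$. Suppose that
$h^{-1}g(x_i)\equiv\exp(q)(x_i)$ modulo $I^j$, for some $j\ge 2$. Decompose the
degree $j$ part of the difference as $a_i+b_i$, with $a_i\in \ov\LL$ and
$b_i\in\ker(e)$. Compose $h$ on the right with the automorphism
$x_i\mapsto x_i+a_i$, and add $b_i$ to $q(x_i)$. The congruence then holds modulo
$I^{j+1}$, and the process ends when $j=d$.

Replacing $\fr'$ by $h^{-1}(\fr')$, we may assume that $J'=\exp(q)(J)$. Since
$\ker(e)$ is stable under $\ad(\ov\LL)$, the Leibniz rule gives
\begin{equation}
\label{eq:qker}
q(\ov\LL)\subseteq \ker(e).
\end{equation}

We claim that $q(J)\subseteq J+I^j$, for all $j\ge 2$. This is clear for $j=2$.
Assume it holds for some $j$, and set $K=J+I^j$; this subspace is $q$-stable.
Let $p\colon \ov T\to \ov T/(J+I^{j+1})$ be the quotient map. By \eqref{eq:ej},
the projection $e$ descends to the target of $p$.

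We have $J=\fr+IJ+JI$. By the induction hypothesis, $q$ maps $IJ+JI+I^j$ into
$J+I^{j+1}$. Together with \eqref{eq:qker}, this shows that
\[
p(q(K))=p(q(\fr))\subseteq \ker(e).
\]
Next, $\exp(q)-1=q\circ v$, where $v=1+q/2+\cdots$ restricts to a linear
automorphism of $K$. Moreover, $\exp(q)-1$ maps $I^j$ into $I^{j+1}$. Hence,
\[
p(J')=p\big((\exp(q)-1)(J)\big)=p\big((\exp(q)-1)(K)\big)=p(q(K)).
\]
On the other hand, $J'\subseteq K$, and so $p$ kills $IJ'+J'I$. Therefore,
\[
p(J')=p(\fr')\subseteq \im(e).
\]
The three displays imply that $p(q(K))\subseteq\ker(e)\cap\im(e)=0$, which
completes the induction.

Taking $j=d$, we find that $q(J)\subseteq J$. Thus $J'=J$, and so $\fr'=\fr$,
by \eqref{eq:ej}.
\end{proof}

\subsection{Reconstruction of Malcev Lie algebras}
\label{subsec:proofs}

We are ready to prove our results on the comparison of two groups.

\begin{lemma}
\label{lem:assemble}
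Let $R=R(\pi)$ and $R'=R(\pi')$, and let $d\ge 2$. If
$(R*R^{\op})/I^d\cong (R'*R'^{\,\op})/I^d$, then
$\fl_{\C}(\pi)/\Gamma_d\cong \fl_{\C}(\pi')/\Gamma_d$.
\end{lemma}

\begin{proof}
Both algebras are isomorphic to their opposites. So Lemma
\ref{lem:root}\eqref{q1} gives $R/I^d\cong R'/I^d$. In particular,
$b_1(\pi)=b_1(\pi')$, and we may apply Proposition \ref{prop:lie}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:recon} and \ref{thm:single}\eqref{s1}]
Theorem \ref{thm:single}\eqref{s1} follows from Theorem \ref{thm:finite}\eqref{t2}
and Lemma \ref{lem:assemble}.

In Theorem \ref{thm:recon}, the implication \eqref{r1}$\Rightarrow$\eqref{r2} is
the known consequence of \eqref{eq:functor} and Artin approximation, while
\eqref{r2}$\Rightarrow$\eqref{r3} is obvious. Assume \eqref{r3}. By Theorem
\ref{thm:alg} and Lemma \ref{lem:assemble}, the Lie algebras
$\fl_{\C}(\pi)/\Gamma_d$ and $\fl_{\C}(\pi')/\Gamma_d$ are isomorphic for all $d$.
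Lemma \ref{lem:limit} now yields \eqref{r1}.
\end{proof}

\section{Conical germs and formality}
\label{sect:formal}

In this section, we prove the converse to the Goldman--Millson theorem.
The grading of a Lie algebra will be detected by a derivation, as in \cite{Co}.
A related use of Euler derivations in formality questions may be found in
\cite{Ma}.

\subsection{Euler derivations}
\label{subsec:der}

An {\em Euler derivation}\/ of a nilpotent Lie algebra is a derivation which
induces the identity on the abelianization. Such a derivation acts on
$\Gamma_j/\Gamma_{j+1}$ as multiplication by $j$. Hence, it is diagonalizable, and
its eigenspaces identify the Lie algebra with its associated graded.

\begin{lemma}
\label{lem:euler}
Let $R=R(\pi)$, and let $d\ge 2$. Suppose that one of the following holds:
\begin{enumerate}
\item \label{e1}
$n\ge \dim R/I^d$, and the reduced germ underlying $\Hom(\pi,\GL_n)_{(1)}$ is conical;
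\item \label{e2}
$n\ge d$, and the germ $\Hom(\pi,\GL_n)_{(1)}$ is conical.
\end{enumerate}
Then the rational Lie algebra $\fl(\pi)/\Gamma_d$ admits an Euler derivation.
\end{lemma}

\begin{proof}
Let $P$ be $\OO_n(R)_{\red}$ in the first case, and $\OO_n(R)$ in the second.
Consider the set of derivations of $\ov P=P/\m^d$ which preserve $\ov\m$ and induce
the identity on $\ov\m/\ov\m^{\,2}$. This set is non-empty, since it contains the
Euler vector field of the cone. It is a $\GL_n$-stable affine subspace of the
rational module $\End(\ov P)$. By reductivity, it contains an invariant element, $D$.

By Proposition \ref{prop:recover}, with $k=n$, the derivation $D$ induces a
derivation of $\NN_d(P)\cong R/I^d$. The difference $(D\otimes\id)(X_i)-X_i$
belongs to $(\ov\m^{\,2}\otimes M_n)^{\GL_n}$, so the induced derivation sends
$x_i$ to $x_i$, modulo $I^2$.

Write $R/I^d=\ov T/J$ and $\fl_{\C}(\pi)/\Gamma_d=\ov\LL/\fr$, as in
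\S\ref{subsec:euler}. Lift the above derivation to a derivation $\delta$ of
$\ov T$. Then $\delta(J)\subseteq J$, and $\delta(x_i)\equiv x_i$ modulo $I^2$.
For $a,b\in\ov\LL$, we have
\[
e\delta[a,b]=e[\delta a,b]+e[a,\delta b]=[e\delta a,b]+[a,e\delta b].
\]
Thus, $e\circ\delta$ restricts to a derivation of $\ov\LL$. By \eqref{eq:ej}, it
preserves $\fr$, and so it defines an Euler derivation of $\fl_{\C}(\pi)/\Gamma_d$.
Finally, Euler derivations are the solutions of an inhomogeneous linear system
with rational coefficients. Hence, there is also one defined over $\Q$.
\end{proof}

\subsection{Quadratic germs}
\label{subsec:quad}

Once a grading is available, the degrees of the relations may be read off
from the tangent cone.

\begin{proof}[Proof of Theorem \ref{thm:single}\eqref{s2}]
Take $d=n$. By Lemma \ref{lem:euler}\eqref{e2}, the Lie algebra $\fl(\pi)/\Gamma_n$
is isomorphic to its associated graded. So we may choose a presentation
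$\fl_{\C}(\pi)/\Gamma_n=\ov\LL/\fr$ in which $\fr$ is homogeneous and defined
over $\Q$. Let $\fr^{\circ}\subseteq \fr$ be the ideal generated by the degree $2$
part of $\fr$. We have to show that $\fr^{\circ}=\fr$.

Let $J^{\circ}\subseteq J$ be the ideals of $\ov T$ generated by $\fr^\circ$ and
$\fr$, and set $S^{\circ}=\ov T/J^{\circ}$ and $S=\ov T/J\cong R(\pi)/I^n$. By (O1),
\[
\OO_n(R(\pi))/\m^n\cong \OO_n(S)/\m^n=\C[X]/(\fb+\m^n),
\]
where $\fb$ is the ideal generated by the entries of $r(X)$, for $r\in\fr$
homogeneous. This ring is graded, and $\fb$ contains no non-zero linear forms.
By hypothesis, it is also isomorphic to the truncation of a ring defined by
quadrics. Passing to associated graded rings, we infer that $\fb$ is generated,
modulo $\m^n$, by its degree $2$ part. That part is spanned by the entries of the
quadratic elements of $\fr$. Hence, the natural map
\[
\OO_n(S^{\circ})/\m^n\longrightarrow \OO_n(S)/\m^n
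\]
is an isomorphism. It is also equivariant. Applying the functor $\NN_n$ and
Proposition \ref{prop:recover}\eqref{c2}, we find that the projection
$S^{\circ}\to S$ is an isomorphism. Thus $J^{\circ}=J$, and so $\fr^{\circ}=\fr$,
by \eqref{eq:ej}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
If $\pi$ is filtered-formal, then $R(\pi)$ has a presentation with homogeneous
relations. If $\pi$ is $1$-formal, these may be taken to be quadratic.
By \eqref{eq:on} and Artin approximation, the germs $\Hom(\pi,\GL_n)_{(1)}$ are
then conical, respectively quadratic, for all $n$. Since the radical of a
homogeneous ideal is homogeneous, the reduction of a conical germ is conical.
This proves the direct implications.

Conversely, suppose that the reduced germ is conical for infinitely many $n$.
By Lemma \ref{lem:euler}\eqref{e1}, for each $d\ge 2$ the Euler derivations of
$\fl(\pi)/\Gamma_d$ form a non-empty, finite-dimensional affine space over $\Q$.
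These spaces constitute an inverse system with affine transition maps. Such
a system is Mittag-Leffler, so there is a compatible family of Euler derivations.
Their eigenspaces identify $\fl(\pi)$ with the completion of $\gr\fl(\pi)$. This
proves \eqref{f2}.

Finally, suppose that the germ is quadratic for infinitely many $n$. By what we
just showed, $\pi$ is filtered-formal. By Theorem \ref{thm:single}\eqref{s2},
the surjection $\fq(\pi)\to\gr\fl(\pi)$ is an isomorphism in every degree.
Therefore, $\pi$ is $1$-formal.
\end{proof}

\section{Nilpotent groups}
\label{sect:nilp}

We close by examining the case of nilpotent groups. Here a single germ is enough
to decide $1$-formality, but the rank of that germ must grow with the
nilpotency class.

\subsection{A formality test}
\label{subsec:test}

The effective form of our results gives the following criterion.

\begin{corollary}
\label{cor:nilp}
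A finitely generated nilpotent group $\pi$ of class $c\ge 1$ is $1$-formal if and
only if the germ $\Hom(\pi,\GL_{c+2})_{(1)}$ is quadratic.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. By Theorem \ref{thm:single}\eqref{s2}, we have
$\fl(\pi)\cong \fq(\pi)/\Gamma_{c+2}$. The left side has class at most $c$, so
$\fq(\pi)$ vanishes in degree $c+1$. Being generated in degree $1$, it vanishes
in all higher degrees too. Hence, $\fl(\pi)\cong\fq(\pi)$.
\end{proof}

\subsection{Sharpness of the linear range}
\label{subsec:sharp}

Relations of high degree may be hidden from $\GL_n$ by polynomial identities.
We derive the identity we need from the Amitsur--Levitzki theorem \cite{AL},
using exterior variables as in Rosset \cite{Ro}.

\begin{lemma}
\label{lem:pi}
Let $A$ be a commutative ring, and let $s=4n-2$. For all $n\times n$ matrices
$a_1,\dots,a_s$ over $A$,
\begin{equation}
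\label{eq:pi}
\sum_{\sigma\in S_s}\sgn(\sigma)\, \ad(a_{\sigma(1)})\circ\cdots\circ\ad(a_{\sigma(s)})=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_s$ be the generators of an exterior algebra.
Set $\alpha=\sum_i \varepsilon_i\otimes \ell_i$ and
$\beta=\sum_i \varepsilon_i\otimes r_i$, where $\ell_i$ and $r_i$ are the operators
of left and right multiplication by $a_i$. The Amitsur--Levitzki theorem gives
$\alpha^{2n}=\beta^{2n}=0$. Since $\alpha$ and $\beta$ anticommute,
$(\alpha-\beta)^2=\alpha^2+\beta^2$ is the sum of two commuting elements whose
$n$-th powers vanish. Hence $(\alpha-\beta)^{4n-2}=0$, and this is \eqref{eq:pi}.
\end{proof}

\begin{prop}
\label{prop:sharp}
For each $n\ge 1$, there are finitely generated, torsion-free nilpotent groups
$\pi$ and $\pi'$ of class $4n-1$, with the following properties:
\begin{enumerate}
\item $\pi$ is $1$-formal, while $\pi'$ is not;
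\item for every algebraic subgroup $G\subseteq \GL_n$, the germs
$\Hom(\pi,G)_{(1)}$ and $\Hom(\pi',G)_{(1)}$ are isomorphic and quadratic.
\end{enumerate}
\end{prop}

\begin{proof}
Partition the rational matrices of size $8n$ into $4n\times 4n$ blocks of size $2$,
and let $\fu$ be the Lie algebra of strictly block upper triangular matrices.
It is graded by the distance of a block from the diagonal, it is generated in
degree $1$, and it has class $4n-1$.

We check that $\fu$ is quadratic. It is the nilradical of the parabolic
subalgebra of $\fsl_{8n}$ obtained by marking the simple roots of even index.
By Kostant's theorem \cite{Ko}, the irreducible components of $H_2(\fu)$ under the
Levi factor correspond to the Weyl group elements of length $2$ whose two
inversions are roots of $\fu$. The degree of a component is the sum of the degrees
of these two roots. One of them is a marked simple root, $\mu$. The other is
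either a second marked simple root, or $\mu+\nu$, with $\nu$ a simple root
adjacent to $\mu$. Since no two marked roots are adjacent, both inversions have
degree $1$. Thus, $H_2(\fu)$ is concentrated in degree $2$, as needed.

For $i<j$, let $u_{ij}\in\fu$ be the matrix unit in the upper left corner of the
block $(i,j)$. Put $s=4n-2$, take $a_i=u_{i,i+1}$ for $1\le i\le s$, and apply the
operator on the left side of \eqref{eq:pi} to $u_{s+1,s+2}$. Only the identity
permutation contributes, and the result is $z=u_{1,4n}$. This is a central element
of degree $4n-1\ge 3$. The graded Lie algebra $\fu'=\fu/\Q z$ still has class
$4n-1$. It is not quadratic, since its quadratic closure is $\fu$.

Let $\pi$ and $\pi'$ be finitely generated, torsion-free nilpotent groups whose
Malcev Lie algebras are $\fu$ and $\fu'$. Then $\pi$ is $1$-formal, and $\pi'$
is not. Now let $\g\subseteq\gl_n$ be the Lie algebra of $G$, and let $A$ be an
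Artinian local ring. By Lemma \ref{lem:pi}, every homomorphism
$\fu\to\m_A\otimes\g$ kills $z$. So the functors \eqref{eq:functor} for $\pi$ and
$\pi'$ coincide. Both are represented by the completion at $0$ of the scheme of
Lie algebra homomorphisms from $\fu\otimes\C$ to $\g$, which is a quadratic cone.
Artin approximation completes the proof.
\end{proof}

\end{document}
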